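\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\ta}{\overline{a}}
\newcommand{\ts}{\overline{s}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\RA}{{\operatorname{RA}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Polymorphism-homogeneity and projections]
{On polymorphism-homogeneity and projections of closed relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polymorphism-homogeneity asks that finite partial homomorphisms from the finite powers of a structure to the structure itself have total extensions. Ch.~Pech and M.~Pech proved that a weakly oligomorphic structure has a weak form of this property (the full one, in the countable case) exactly when quantifiers can be eliminated from its positive primitive formulae. We give a proof of a few lines that uses only the definitions: both conditions say that coordinate projections commute with one closure operator. The same observation gives short proofs of their theorems on invariant relations, on decidability, and on graphs and posets.
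\end{abstract}

\maketitle

\section{Introduction}
In a polymorphism-homogeneous structure $\bA$, each homomorphism from a finite part of a power $\bA^n$ to $\bA$ is the restriction of a homomorphism defined on all of $\bA^n$. The case $n=1$ is the homomorphism-homogeneity of Cameron and Ne\v{s}et\v{r}il \cite{CamNes06}. The general notion is the subject of a paper by Ch.~Pech and M.~Pech \cite{PecPec15}. Its central result \cite[Cor.3.12]{PecPec15} states that for weakly oligomorphic structures, of any cardinality and over any relational signature, weak polymorphism-homogeneity is equivalent to quantifier elimination for positive primitive formulae.

The proof in \cite{PecPec15} develops a theory of positive primitive types. It introduces algebraic, pp-atomic, and polylocal structures, and connects these notions through four lemmas and four propositions. As reported there, Romov \cite{Rom11} had obtained a similar theorem for $\omega$-categorical structures. Later, T\'oth and Waldhauser \cite[Sec.2.4]{TotWal22} gave a short derivation for finite structures. It rests on the Galois theorems for clones \cite{BKKR69,Gei68} and for strong partial clones \cite{Rom81} on finite sets.

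In Section~\ref{sec:qe} we prove the full theorem without types and without either Galois theorem. Let $\cl{T}$ be the set of tuples that satisfy all atomic formulae valid on a relation $T$. Weak polymorphism-homogeneity turns out to be a rewording of the identity
\[ \pi\cl{T}=\cl{\pi T} \]
for finite $T$ and coordinate projections $\pi$. Quantifier elimination says that projections take closed relations to closed relations. What remains is the argument by which one shows in topology that a continuous map is closed if and only if it commutes with closure.

The later sections are not needed for this proof. They show that the same identity also yields the other principal results of \cite{PecPec15}. Section~\ref{sec:inv} treats the countable structures whose invariant relations are all positive primitively definable. Section~\ref{sec:dec} treats decidability, and adds an arity bound that depends only on the signature. Section~\ref{sec:class} classifies graphs, posets, and strict posets, with no appeal to the lists of homomorphism-homogeneous posets from \cite{CamLoc10,Mas07}. For strict posets the wording of the original statement needs a correction, which we explain at the end.

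\section{Preliminaries}
\subsection*{Structures and formulae}
Throughout, $\bA$ is a relational structure with a non-empty carrier $A$. All relations have finite positive arity, and ``countable'' includes ``finite''. A \emph{projection} is a map $\pi:A^m\to A^I$, $\ta\mapsto(a_i)_{i\in I}$, where $\emptyset\neq I\subseteq\{1,\dots,m\}$.

An \emph{atom} is a formula $\varrho(x_{i_1},\dots,x_{i_r})$ with $\varrho$ in the signature, an equality $x_i=x_j$, or the false formula $\bot$. A relation is \emph{positive primitively definable}, or \emph{pp-definable}, if it is a projection of a relation defined by a finite, possibly empty, conjunction of atoms. The structure $\bA$ has \emph{quantifier elimination for positive primitive formulae} if each pp-definable relation is itself defined by such a conjunction. It is \emph{weakly oligomorphic} if it has only finitely many pp-definable relations of each arity.

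Admitting $\bot$ affects neither notion. Indeed, if a conjunction of other atoms is unsatisfiable, then it stays so when all its variables are replaced by $x_1$. The convention matters only in Section~\ref{sec:inv}, because the empty relation is always invariant.

\subsection*{Extension properties}
An atom holds in the power $\bA^n$, $n\ge1$, precisely when it holds in each coordinate. For $B\subseteq A^n$ we write $\Hom(B,\bA)$ for the set of homomorphisms from the substructure induced on $B$ to $\bA$. The elements of $\Hom(A^n,\bA)$ are the $n$-ary \emph{polymorphisms}. The structure $\bA$ is
\begin{itemize}
\item \emph{$n$-polymorphism-homogeneous} if the restriction map $\Hom(A^n,\bA)\to\Hom(B,\bA)$ is onto for all finite $B\subseteq A^n$,
\item \emph{weakly $n$-polymorphism-homogeneous} if the restriction map $\Hom(C,\bA)\to\Hom(B,\bA)$ is onto for all finite sets $B\subseteq C$ in $A^n$.
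\end{itemize}
We drop $n$ when the condition holds for every $n$. The first property implies the second. For countable $\bA$ they are equivalent: enumerate $A^n$ and extend to one point at a time.

\section{The closure of relations under atoms}\label{sec:qe}
\subsection*{Closed relations}
An atom in the variables $x_1,\dots,x_m$ is \emph{valid} on $T\subseteq A^m$ if every tuple of $T$ satisfies it. Put
\[ \cl{T}:=\{\ta\in A^m\mid \ta\text{ satisfies every atom that is valid on }T\}. \]
We call a relation \emph{closed} if it is defined by a set of atoms, finite or not. Thus $\cl{T}$ is the least closed relation containing $T$, and $\cl{\emptyset}=\emptyset$. An atom that is valid on a projection $\pi T$ is also valid on $T$, so
\begin{equation}\label{eq:cont}
\pi\cl{T}\subseteq\cl{\pi T}.
\end{equation}

\begin{lemma}\label{lem:key}
A structure $\bA$ is weakly $n$-polymorphism-homogeneous if and only if $\pi\cl{T}=\cl{\pi T}$ for all projections $\pi$ and all relations $T$ with $|T|\le n$.
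\end{lemma}
\begin{proof}
Take an $m\times n$ matrix over $A$, with repeated rows and columns allowed. Let $T\subseteq A^m$ be its set of columns, and let $C=\{c_1,\dots,c_m\}\subseteq A^n$, where $c_i$ is the $i$-th row. An atom is valid on $T$ exactly when $(c_1,\dots,c_m)$ satisfies it in $\bA^n$. Hence $\ta\in\cl{T}$ means that $c_i\mapsto a_i$ is well defined (by the equality atoms) and is a homomorphism (by the relational atoms). That is,
\begin{equation}\label{eq:rows}
\cl{T}=\{(g(c_1),\dots,g(c_m))\mid g\in\Hom(C,\bA)\}.
\end{equation}
Let $\pi$ be the projection to $I$, and let $B=\{c_i\mid i\in I\}$. Applied to the rows indexed by $I$, formula \eqref{eq:rows} identifies $\cl{\pi T}$ with $\Hom(B,\bA)$. So $\pi:\cl{T}\to\cl{\pi T}$ is the restriction map $\Hom(C,\bA)\to\Hom(B,\bA)$, and one is onto exactly when the other is.

Every pair $(T,\pi)$ with $1\le|T|\le n$ arises in this way, as does every pair of finite sets $\emptyset\ne B\subseteq C$ in $A^n$. For $T=\emptyset$ the identity is trivial, and for $B=\emptyset$ any coordinate map is an extension.
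\end{proof}

\begin{lemma}\label{lem:closed}
If all projections of closed relations are closed, then $\bA$ is weakly polymorphism-homogeneous.
\end{lemma}
\begin{proof}
The closed relation $\pi\cl{T}$ contains $\pi T$, and hence contains $\cl{\pi T}$. Apply \eqref{eq:cont} and Lemma~\ref{lem:key}.
\end{proof}

\subsection*{Quantifier elimination}
\begin{theorem}[{Pech, Pech \cite[Cor.3.12]{PecPec15}}]\label{thm:main}
For a weakly oligomorphic structure $\bA$ the following are equivalent:
\begin{enumerate}
\item $\bA$ has quantifier elimination for positive primitive formulae,
\item $\bA$ is weakly polymorphism-homogeneous.
\end{enumerate}
For countable $\bA$, both are equivalent to polymorphism-homogeneity.
\end{theorem}
\begin{proof}
Up to equivalence in $\bA$, there are only finitely many atoms in $x_1,\dots,x_m$. So the closed relations are those defined by finite conjunctions of atoms, and the first condition says that all projections of closed relations are closed.

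``$\Rightarrow$'' This is Lemma~\ref{lem:closed}.

``$\Leftarrow$'' Let $R$ be closed. For each of the finitely many inequivalent atoms that are not valid on $R$, choose a tuple of $R$ that violates it. The chosen tuples form a finite set $T$ with $\cl{T}=R$. By Lemma~\ref{lem:key}, $\pi R=\cl{\pi T}$ is closed for every projection $\pi$.
\end{proof}

\begin{remark}
Weak oligomorphy was used only in the first sentence of the proof. Hence the theorem also holds for every structure over a finite signature.

Reading a matrix both by rows and by columns, as in \eqref{eq:rows}, is the classical device of clone theory \cite{BKKR69,Gei68,Rom81}, and it occurs in \cite{PecPec15} too. The saving comes from applying it to $B$ and $C$ together. This turns the extension property into a statement about atoms alone, so that no second closure operator, defined by positive primitive formulae or by total polymorphisms, has to be studied.
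\end{remark}

\section{Defining invariant relations}\label{sec:inv}
Let $[\bA]_\RA$ be the set of pp-definable relations. Let $\Inv(\Pol(\bA))$ be the set of \emph{invariant} relations, that is, of those preserved under the coordinatewise application of all polymorphisms. Every pp-definable relation is invariant, since invariance holds for atoms and passes to intersections and projections.

\begin{theorem}[{\cite[Thm.4.4]{PecPec15}, cf.\ Romov \cite[Thm.3.5]{Rom08}}]\label{thm:inv}
A countable structure $\bA$ satisfies $[\bA]_\RA=\Inv(\Pol(\bA))$ if and only if, in each arity, all intersections and all upwards directed unions of pp-definable relations are pp-definable.
\end{theorem}
\begin{proof}
``$\Rightarrow$'' Intersections of invariant relations are invariant. So are directed unions, because polymorphisms have finite arity.

``$\Leftarrow$'' As in \cite{PecPec15}, add all pp-definable relations to $\bA$ as basic relations. This changes neither $[\bA]_\RA$ nor the polymorphisms. By the assumption on intersections, ``closed'' now means ``pp-definable''. Thus projections of closed relations are closed, and $\bA$ is polymorphism-homogeneous by Lemma~\ref{lem:closed} and countability.

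Let $\sigma$ be invariant, and let $T\subseteq\sigma$ be finite and non-empty. Every $g$ in \eqref{eq:rows} extends to a polymorphism, so $\cl{T}\subseteq\sigma$. This also holds for $T=\emptyset$. Hence $\sigma$ is the directed union of the pp-definable relations $\cl{T}$ with $T\subseteq\sigma$ finite.
\end{proof}

\begin{remark}
In \cite{PecPec15} the condition reads ``$\bA$ has principal positive primitive types and is algebraic''. The first half says that each intersection of pp-definable relations is defined by a single positive primitive formula. The second says that these intersections form an algebraic closure system in each arity, or equivalently \cite{Sch52}, one that is closed under directed unions. So the two formulations agree.
\end{remark}

\section{Polymorphism-homogeneity and bounded arity}\label{sec:dec}
In this section all basic relations of $\bA$ have arity at most $d$, where $d\ge2$. The induction step below is the idea of Baker and Pixley \cite{BakPix75}. With Lemma~\ref{lem:key} it can be carried out directly, without constructing a near unanimity function or invoking their theorem.

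\begin{proposition}\label{prop:bound}
Let $k>d$, and suppose that every relation $S$ of arity at most $d$ has a subset $T$ with $|T|\le k$ and $\cl{T}=\cl{S}$. If $\bA$ is weakly $k$-polymorphism-homogeneous, then it is weakly polymorphism-homogeneous.
\end{proposition}
\begin{proof}
Let $S=\pi R\subseteq A^m$, where $R$ is closed. By Lemma~\ref{lem:closed} it suffices to show that $S$ is closed, which we do by induction on $m$. Any $T\subseteq S$ can be written as $\pi T'$ with $T'\subseteq R$ and $|T'|=|T|$. So Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:small}
\cl{T}=\pi\cl{T'}\subseteq S\qquad\text{whenever $T\subseteq S$ and $|T|\le k$.}
\end{equation}
Together with the hypothesis, this settles the case $m\le d$.

Let $m>d$ and $\ta\in\cl{S}$. For $1\le i\le d+1$, let $\pi_i$ delete the $i$-th coordinate. By induction $\pi_iS$ is closed, so it contains $\pi_i\ta$ by \eqref{eq:cont}. Thus some $\ts_i\in S$ agrees with $\ta$ outside coordinate $i$. Every atom omits some variable $x_i$ with $i\le d+1$, and then it holds for $\ta$ if it holds for $\ts_i$. Hence $\ta\in\cl{\{\ts_1,\dots,\ts_{d+1}\}}$, and $\ta\in S$ by \eqref{eq:small}.
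\end{proof}

\begin{theorem}\label{thm:bound}
In each of the following cases, $k$-polymorphism-homogeneity of $\bA$ implies polymorphism-homogeneity:
\begin{enumerate}
\item $\bA$ is finite and $k=|A|^d$ \textup{(\cite[Thm.5.4]{PecPec15})},
\item $\bA$ is countable, has $r<\infty$ basic relations, and $k=rd^d+d^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
One-element structures are polymorphism-homogeneous, so let $|A|\ge2$. Then $k>d$, and we apply Proposition~\ref{prop:bound}. In the first case take $T=S$. In the second, choose one violating tuple from $S$ for each atom that is not valid on $S$. Up to equivalence there are at most $rd^d+\binom{d}{2}+1\le k$ such atoms.
\end{proof}

\begin{corollary}[{\cite[Cor.5.5]{PecPec15}}]
There is an algorithm that tests finite structures over finite signatures for polymorphism-homogeneity.
\end{corollary}
\begin{proof}
Inspect the finitely many partial maps from $A^k$ to $A$, where $k=|A|^d$.
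\end{proof}

\section{Classifying graphs and posets}\label{sec:class}
In a polymorphism-homogeneous structure over a finite signature, every pp-definable relation is closed, by Theorem~\ref{thm:main} and the remark after it. We obtain necessary conditions by listing the atoms that are valid on a suitable such relation. In graphs and strict posets, the only closed unary relations are $\emptyset$ and $A$.

\subsection*{Graphs}
A graph $(A,E)$ has a symmetric, irreflexive edge relation $E$.

\begin{theorem}[{\cite[Sec.6]{PecPec15}}]
The countable polymorphism-homogeneous graphs are exactly the countable graphs in which
\begin{enumerate}
\item there are no edges, or
\item every vertex has exactly one neighbor, or
\item every finite set of vertices has a common neighbor.
\end{enumerate}
\end{theorem}
\begin{proof}
``$\Rightarrow$'' The relation $S_m$ defined by $\exists y\bigwedge_{i=1}^m E(x_i,y)$ is closed. If there is an edge, then $S_1\ne\emptyset$, so $S_1=A$. Then either the second case holds, or some vertex has neighbors $a\neq b$. In the latter event $\{a,b\}^m\subseteq S_m$. The only atoms valid on $\{a,b\}^m$ are $x_i=x_i$, so $S_m=A^m$ for all $m$.

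``$\Leftarrow$'' Let $B\subseteq A^n$ be finite, $f\in\Hom(B,\bA)$, and $v\in A^n\setminus B$. To extend $f$ to $v$, we need a common neighbor of the images of the neighbors of $v$ in $B$. In the first case $v$ has no neighbors, and in the second it has exactly one in $A^n$. So in all three cases the required vertex exists.
\end{proof}

\begin{remark}
The third case forces $A$ to be infinite. By \cite[Prop.2.1(a)]{CamNes06}, it holds in a countably infinite graph exactly when the Rado graph is a spanning subgraph. This is the wording used in \cite{PecPec15}.
\end{remark}

\subsection*{Posets and strict posets}
We treat posets $(A,\le)$ and strict posets $(A,<)$ together, and write $\prec$ for the basic relation. For sets, $X\prec Y$ means that $x\prec y$ for all $x\in X$ and $y\in Y$.

\begin{definition}
We say that $(A,\prec)$ has \emph{interpolation} if for all finite, possibly empty, $X,Y\subseteq A$ with $X\prec Y$ there is a $z\in A$ with $X\prec z\prec Y$.
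\end{definition}

This is the familiar Riesz interpolation property, together with the existence of bounds. The cases with $X$ or $Y$ empty are called \emph{(strict) local boundedness} in \cite{PecPec15}, and the cases with $1\le|X|,|Y|\le2$ are called \emph{$X_5$-density}. These imply all other cases, by induction on $|X|+|Y|$. Indeed, if $|X|\ge3$ and $x\in X$, first find $z'$ between $X\setminus\{x\}$ and $Y$, and then $z$ between $\{x,z'\}$ and $Y$. The case $|Y|\ge3$ is dual.

\begin{theorem}[{cf.\ \cite[Sec.6]{PecPec15}}]\label{thm:posets}
Let $\bA$ be a poset of any cardinality, or a countable strict poset. Then $\bA$ is polymorphism-homogeneous if and only if it is an antichain or has interpolation.
\end{theorem}
\begin{proof}
``$\Rightarrow$'' Suppose that $a<b$ in $\bA$. For $p,q\ge0$ with $p+q\ge1$, let $S$ be the closed relation defined by
\[ \exists z\,\Big(\bigwedge_{i=1}^p x_i\prec z\;\wedge\;\bigwedge_{j=1}^q z\prec y_j\Big). \]
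In a poset, $S$ contains $\{a,b\}^p\times\{b\}^q$ and $\{a\}^p\times\{a,b\}^q$. In a strict poset, $\exists y\,(x<y)$ defines a non-empty closed set, hence all of $A$. So there is a chain $a_1<\dots<a_5$, and $S$ contains $\{a_1,a_2\}^p\times\{a_4,a_5\}^q$. In both cases the tuples listed refute every atom, except for the atoms $x_i\prec y_j$ and those that are always true. Being closed, $S$ therefore contains every tuple that satisfies all $x_i\prec y_j$. This is interpolation.

``$\Leftarrow$'' On an antichain every operation is a polymorphism, so assume interpolation. Let $P$ be any poset (strict, if $\bA$ is strict), let $B\subseteq P$ be finite, and let $f:B\to\bA$ be a homomorphism. For $v\in P\setminus B$, transitivity gives
\[ f(\{u\in B\mid u\prec v\})\prec f(\{u\in B\mid v\prec u\}). \]
Sending $v$ to an element between these two sets extends $f$. With $P=\bA^n$, this proves the claim for countable $\bA$.

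Now let $\bA$ be a poset of any size, $B\subseteq A^n$ finite, and $f\in\Hom(B,\bA)$. The map $h:v\mapsto\{u\in B\mid u\le v\}$ is a homomorphism from $\bA^n$ to the finite poset $P=(\mathcal{P}(B),\subseteq)$, and it is an embedding on $B$. By the previous paragraph, the homomorphism $h(u)\mapsto f(u)$, $u\in B$, extends in finitely many steps to some $g:P\to\bA$. Then $g\circ h$ is a polymorphism that extends $f$.
\end{proof}

\begin{remark}
For strict posets, \cite{PecPec15} works with the class from \cite{CamLoc10} of the countable, strictly locally bounded, $X_5$-dense strict posets in which no finite set has a maximal strict lower bound or a minimal strict upper bound. The last two conditions are the cases $|X|=1$ and $|Y|=1$ of interpolation. So this class consists exactly of the countable strict posets with interpolation.

Quoting \cite[Prop.13]{CamLoc10}, the theorem in \cite{PecPec15} calls its members the \emph{extensions} of the countable universal homogeneous strict poset $\bU$. Each member $\bA$ is indeed a bijective homomorphic image of $\bU$, by the usual back-and-forth argument with finite injective homomorphisms. Going forth, repeated interpolation offers infinitely many images, hence an unused one. Going back, take a preimage in $\bU$ that is incomparable with the current domain.

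The converse fails if ``extension'' means any strict order containing that of $\bU$, as it does in \cite{PavPecPec24}. Take incomparable $a,b$ in $\bU$, and define
\[ x<'y\iff x<y\ \text{ or }\ (x\le a\text{ and }b\le y). \]
This is a strict order with $a<'b$. If $a<'z<'b$, then $a<z$ or $b\le z$, and also $z<b$ or $z\le a$. All four combinations are impossible. So this extension lacks interpolation and is not polymorphism-homogeneous. The statement in \cite{PecPec15} should therefore be read as referring to the class above, and in that form it is proved by Theorem~\ref{thm:posets}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BakPix75} K.~A. Baker and A.~F. Pixley. Polynomial interpolation and the Chinese remainder theorem for algebraic systems. \emph{Math. Z.}, 143:165--174, 1975.

\bibitem{BKKR69} V.~G. Bodnar\v{c}uk, L.~A. Kalu\v{z}nin, V.~N. Kotov, and B.~A. Romov. Galois theory for Post algebras I, II. \emph{Cybernetics}, 5:243--252, 531--539, 1969.

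\bibitem{CamLoc10} P.~J. Cameron and D.~C. Lockett. Posets, homomorphisms and homogeneity. \emph{Discrete Math.}, 310:604--613, 2010.

\bibitem{CamNes06} P.~J. Cameron and J.~Ne\v{s}et\v{r}il. Homomorphism-homogeneous relational structures. \emph{Combin. Probab. Comput.}, 15:91--103, 2006.

\bibitem{Gei68} D.~Geiger. Closed systems of functions and predicates. \emph{Pacific J. Math.}, 27:95--100, 1968.

\bibitem{Mas07} D.~Ma\v{s}ulovi\'c. Homomorphism-homogeneous partially ordered sets. \emph{Order}, 24:215--226, 2007.

\bibitem{PavPecPec24} B.~Pavlica, Ch.~Pech, and M.~Pech. The classification of homomorphism homogeneous oriented graphs. arXiv:2403.04393, 2024.

\bibitem{PecPec15} Ch.~Pech and M.~Pech. On polymorphism-homogeneous relational structures and their clones. \emph{Algebra Universalis}, 73:53--85, 2015. Statement numbers refer to arXiv:1305.1159.

\bibitem{Rom81} B.~A. Romov. The algebras of partial functions and their invariants. \emph{Cybernetics}, 17:157--167, 1981.

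\bibitem{Rom08} B.~A. Romov. Extendable local partial clones. \emph{Discrete Math.}, 308:3744--3760, 2008. Cited after \cite{PecPec15}.

\bibitem{Rom11} B.~A. Romov. Positive primitive structures. \emph{J. Mult.-Valued Logic Soft Comput.}, 17, 2011. Cited after \cite{PecPec15}.

\bibitem{Sch52} J.~Schmidt. \"Uber die Rolle der transfiniten Schlu{\ss}weisen in einer allgemeinen Idealtheorie. \emph{Math. Nachr.}, 7:165--182, 1952.

\bibitem{TotWal22} E.~T\'oth and T.~Waldhauser. Polymorphism-homogeneity and universal algebraic geometry. \emph{Discrete Math. Theor. Comput. Sci.}, 23(2), Paper~2, 2022. arXiv:2007.04405.
\end{thebibliography}

\end{document}
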